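# Long-Range Order in Minimum Vertex Covers of Hyperbolic Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduction rules solve VertexCover on many large networks with little or no branching. This success is commonly attributed to heterogeneous degrees and high clustering. Supporting this view, the dominance rule yields a polynomial-time algorithm on hyperbolic random graphs of temperature zero.

We show that the two properties are not enough for local reduction rules to succeed. Hyperbolic random graphs have both at every temperature below $1$. Nevertheless, for large constant average degree and constant temperature close to $1$, their optimal covers are correlated across the whole graph. With probability $n^{-o(1)}$, there are two sets of $n^{1-o(1)}$ vertices such that every minimum vertex cover contains one and avoids the other, and both choices occur. With probability at least $1/4$, adding $O(1)$ vertices and $O(\log\log n)$ edges creates such sets.

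Consequently, even the exhaustive application of all deletion rules that are justified by exchanging up to $n^{1-o(1)}$ vertices leaves a component of expected size $n^{1-o(1)}$. Moreover, deleting one random vertex forces every exact algorithm to change its solution in $n^{1-o(1)}$ vertices in expectation.

## 1 Introduction

A vertex cover of a graph is a set of vertices that meets every edge. Finding a smallest one is NP-hard, yet branch-and-reduce solvers handle real networks with millions of vertices [2]. Much of their work is done by *reduction rules*, which put a vertex into the cover because any solution can be modified locally to contain it.

Bläsius, Fischbeck, Friedrich, and Katzmann [6] explained this using *hyperbolic random graphs* [17], which combine power-law degrees with a constant clustering coefficient. They proved that the dominance rule leaves a graph of logarithmic pathwidth, which gives a polynomial running time with high probability. Later work obtained a fast $(1+o(1))$-approximation [7] and, given the coordinates, a worst-case polynomial algorithm for hyperbolic uniform disk graphs of logarithmic radius [8].

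These results concern the threshold model, where distances determine the edges. The general model has a *temperature* $T$ that makes the edges noisy. Power-law degrees, constant clustering, and sublinear separators persist for all $T<1$ [9]. Experiments on a closely related model show that the dominance rule weakens as locality decreases [5]. They leave open whether stronger local rules would succeed, or whether the obstacle lies in the optimal solutions themselves.

For Erdős–Rényi graphs of average degree above $e$, statistical physics predicts such an obstacle: minimum vertex covers form distant clusters [3, 22], and far-apart vertices constrain each other, which Zhou [23] calls *long-range frustration*. For large degree, the clustering of large independent sets is known rigorously [10, 16]. These proofs show that intermediate solutions are worse by a linear amount. No such gap exists for $T<1$, since small separators let us move between any two solutions piece by piece at a cost of $o(n)$. In models with geometry, glassy order has been proved only very recently, for long-range Ising spin glasses with centered random couplings [24, 25]. We know of no corresponding result for VertexCover.

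We prove that long-range frustration occurs in hyperbolic random graphs. A *switch* consists of two vertex sets between which the minimum vertex covers make an all-or-nothing choice. We show that switches of size $n^{1-o(1)}$ occur with probability $n^{-o(1)}$ when the average degree is large and $T<1$ is close to $1$. All parameters of the model stay fixed as $n$ grows. A rule based on smaller exchanges can neither remove a vertex of a switch nor disconnect it. Switches also make every exact algorithm unstable under a random deletion, in the spirit of average sensitivity [21]. Polynomial sensitivity bounds for VertexCover were known for worst-case instances [14].

Our proof borrows several ideas. Inductions over scales for long-range models go back to Dyson [11] and Newman and Schulman [20]. Comparing systems of slightly different sizes is the basis of the cavity method [1, 19], and our vertex prices are a version of its cavity fields. Positive definite kernels were used in this way for spin glasses by Franz and Toninelli [15]. Expressing the cost of an edge through frozen vertices is taken from Bayati, Gamarnik, and Tetali [4].

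## 2 Preliminaries

We mostly work with maximum independent sets, which are the complements of minimum vertex covers. We write $\operatorname{is}(H)$ for their size in a graph $H$. A vertex is *frozen* if it lies in all of them, and $F(H)$ denotes the set of frozen vertices. Deleting $v$ lowers $\operatorname{is}(H)$ exactly if $v\in F(H)$. Adding an edge $uv$ lowers it exactly if $u,v\in F(H)$. In both cases it drops by one. All logarithms are natural.

**Hyperbolic Random Graphs.** We use the Poisson version of the model. Let $\alpha\in(1/2,1)$, $T\in(0,1)$, $\lambda>0$, and $R=2\log(n/(\pi\lambda))$. The vertices of $G$ form a Poisson process with $n$ expected points in the hyperbolic disk of radius $R$. The angle $\varphi(v)$ is uniform, and the radius $r(v)$ has density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Vertices at hyperbolic distance $d$ are joined independently with probability $1/(1+e^{(d-R)/(2T)})$. We set
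$$\varepsilon=1/T-1,\qquad c=\frac{2\lambda\pi T}{\sin(\pi T)},\qquad \bar w=\frac{2\alpha}{2\alpha-1}.$$

**Positions and Weights.** A vertex has *position* $x_v=n\varphi(v)/(2\pi)$ on the circle $\mathbb R/n\mathbb Z$ and *weight* $w_v=e^{(R-r(v))/2}\ge1$. It is *light* if $w_v\le2$. In these coordinates the vertices have intensity $dx\,\mu_n(dw)$. The density of $\mu_n$ converges to $2\alpha w^{-2\alpha-1}$, which has mean $\bar w$, and is at most twice this limit for large $n$.

From now on, distances are measured along the circle. Let $p_n(x,w,w')$ be the edge probability for weights $w,w'$ at distance $|x|\le n/2$. The law of cosines can be written as
$$\cosh d=\cosh(r+r')\sin^2(\pi x/n)+\cosh(r-r')\cos^2(\pi x/n).$$
Since $e^{r+r'-R}=(n/(\pi\lambda ww'))^2$, this gives the following properties.

- **(P1)** $p_n$ decreases in $|x|$, and $p_n\le\min\{1,(3\lambda ww'/|x|)^{1+\varepsilon}\}$.
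- **(P2)** $p_n$ converges to $p(x,w,w')=1/\big(1+(|x|/(\lambda ww'))^{1+\varepsilon}\big)$, together with its derivative in $x$, uniformly on compact sets with $x\ne0$.
- **(P3)** If $\varepsilon\le\lambda\le1$ and $n$ is large, then for all $L\ge1$, light vertices at distance at most $L$ are joined with probability at least $\varepsilon^2L^{-1-\varepsilon}/8$.

We have $\int_{\mathbb R}p\,dx=cww'$. Thus the average degree tends to $\bar\kappa=c\bar w^2$.

**Order of Limits.** We fix $\alpha$ and a large $c$, then take $\varepsilon$ small, and finally take $n$ large. All lemmas about $G$ are meant in this order. Unless stated otherwise, constants may depend on $\alpha$ and $c$ only. In Sections 3.1 to 3.3, $o(1)$ denotes a term that vanishes when first $n\to\infty$ and then $\varepsilon\to0$. Note that $\lambda=(1+o(1))c\varepsilon/2$, so (P3) applies. We define
$$\ell=e^{1/\sqrt\varepsilon},\qquad k(x)=\tfrac{\varepsilon}{2}(1+|x|)^{-1-\varepsilon}.$$
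The function $k$ is an even probability density that is convex on $(0,\infty)$. By Pólya's criterion [13, Section XV.3], its Fourier transform takes values in $[0,1]$. On the circle we use its periodization, also denoted by $k$. Its Fourier coefficients lie in $[0,1]$ too, and it approaches the original function in $L^1$ and $L^\infty$ as $n\to\infty$. For bounded weights,
$$p(x,w,w')\ge\Big(\frac{\lambda ww'}{1+|x|}\Big)^{1+\varepsilon}\ge(1-o(1))\,cww'k(x).\tag{1}$$

**Probabilities.** Poisson processes with intensities $f$ and $g$ have total variation distance at most $(\int(\sqrt f-\sqrt g)^2)^{1/2}$. For independent bits with means $p_i$ and $p_i'$, the distance is at most $(\sum_i(p_i-p_i')^2/(p_i(1-p_i)))^{1/2}$. In a graph with independent edges, if the expected number of copies of a subgraph is $y$, then $j$ edge-disjoint copies exist with probability at most $y^j/j!$ [12]. We also use the following formula.

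**Theorem 1** (Mecke Formula [18, Theorem 4.4]). *For a Poisson process $V$ with intensity measure $\eta$ and a measurable $f\ge0$,*
$$\mathbb E\sum_{z_1,\dots,z_j\in V\text{ distinct}}f(z_1,\dots,z_j,V)=\int\mathbb E f(z_1,\dots,z_j,V+z_1+\dots+z_j)\,d\eta^{\otimes j}.$$

## 3 Switches in Hyperbolic Random Graphs

A *switch* of a graph is a pair $\{A,B\}$ of disjoint non-empty vertex sets, called its *sides*, such that every maximum independent set meets $A\cup B$ in exactly $A$ or exactly $B$, and both cases occur. The same then holds for minimum vertex covers. The *size* of the switch is $\min\{|A|,|B|\}$.

Consider the vertices that lie in some but not all maximum independent sets. Call two of them equivalent if their memberships always agree or always disagree. Every switch lies in one equivalence class, and this class is a *maximal* switch. In particular, distinct maximal switches are disjoint.

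Our main theorem shows that switches can span almost the whole graph. Let
$$s(n)=n\exp(-(\log n)^{0.999})=n^{1-o(1)}.$$

**Theorem 2.** *There is an absolute constant $c_0$ with the following property. For every $\alpha\in(1/2,1)$ and every average degree $\bar\kappa\ge c_0\bar w^2$, there is a $T_0<1$ such that, for all $T\in(T_0,1)$ and all sufficiently large $n$:*

*(a) With probability at least $s(n)/n$, the hyperbolic random graph $G$ has a switch of size at least $s(n)$.*

*(b) With probability at least $1/4$, a graph with such a switch can be obtained from $G$ by adding $O(1)$ vertices and $O(\log\log n)$ edges.*

The proof has two parts. First, we find switches in intervals whose length is a large constant. We bound the number of frozen vertices (Section 3.1) and deduce that different small deletions freeze incomparable sets of vertices, from which we construct switches (Section 3.2). Second, we show that long edges merge switches in intervals of length $L$ into switches in intervals of length $L^{3.9}$ (Section 3.3). Each such step lowers the density of the switches. However, the logarithm of the total loss grows only by a factor of $\sqrt{15}<3.9$ per step, so we can continue up to length $n$ (Section 3.4).

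### 3.1 The Number of Frozen Vertices

Define a measure on the vertices of $G$ by $\nu(\{v\})=c\,w_vk(x_v)$. We write $|\nu|$ for its total mass and set $\bar\nu=c\bar w$. A *$t$-sample* is a Poisson process on the vertices with intensity $t\nu$, drawn given $G$. The first lemma shows that samples describe neighborhoods and that deleting a sample is hard to detect.

**Lemma 3.**

*(i) $\mathbb E\big||\nu|-\bar\nu\big|=o(1)$.*

*(ii) Add a vertex of weight $w\le2$ at a position $y$ with $|y|\le\ell^4$. Given $G$, its neighborhood can be coupled with the support of a $w$-sample so that they differ with overall probability $o(1)$, uniformly in $w$ and $y$.*

*(iii) If $K$ is a constant and $S$ is a $K$-sample, then the laws of $G-S$ and $G$, including coordinates, have total variation distance $o(1)$.*

*Proof.* We use $\int k=1$ and $\sup k\le\varepsilon$. The vertices of weight at most $W$ contribute a term of variance at most $c^2W^2\varepsilon$ to $|\nu|$. The expected contribution of the others vanishes as $W\to\infty$. This proves (i).

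By dominated convergence, every constant $K$ satisfies
$$\iint Kw'k(x)\min\{1,Kw'k(x)\}\,dx\,\mu_n(dw')=o(1).\tag{2}$$
The vertices of $G-S$ form a Poisson process with intensity $e^{-Kcwk(x)}dx\,\mu_n(dw)$, and its edges follow the same rule as in $G$. Hence (2) implies (iii).

For (ii), the coupling fails with conditional probability at most
$$\sum_v\Big(\big|p_n(x_v-y,w,w_v)-w\nu(\{v\})\big|+w\nu(\{v\})\min\{1,w\nu(\{v\})\}\Big).$$
The second summand is handled by (2). For the first, (P1) and (P2) let us replace $p_n$ by $p$. The functions $p(\cdot,w,w')$ and $cww'k$ have equal integrals, so by (1) their $L^1$-distance is $o(1)$ for bounded $w'$. It is always at most $2cww'$, which is integrable in $w'$. Finally, $\|k(\cdot-y)-k\|_1\le2\varepsilon\log(1+|y|)=o(1)$. ∎

Next we adapt the usual first moment bound on independent sets.

**Lemma 4.** *Let $G[J]$ be the subgraph induced by an interval $J$ of length $L$. Then*
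$$\limsup_{L\to\infty}\limsup_{n\to\infty}\ \mathbb E[\operatorname{is}(G[J])]/L\le2.1\log(c)/c.$$

*Proof.* After letting $n\to\infty$, edges have probability at least $p(x,1,1)\ge0.99\,ck(x)$. For large $L$, any $x_1,\dots,x_j\in J$ satisfy $\sum_{i,i'}k(x_i-x_{i'})\ge0.99j^2/L$. This is the Cauchy–Schwarz inequality for the positive semidefinite kernel $k$, applied to $\sum_i\delta_{x_i}$ and the Lebesgue measure on the $\sqrt L$-neighborhood of $J$. So the expected number of independent sets of size $j$ is at most
$$(eL/j)^j\exp(-0.49\,cj^2/L+j).$$
For $j\ge2.1L\log(c)/c$ this is at most $2^{-j}$. ∎

We turn this into a bound on frozen vertices. The idea is to cut out an interval and stretch the rest over the whole circle. Stretching increases the edge density, which lowers the optimum whenever a new edge joins two frozen vertices. This loss cannot exceed what the interval contributed.

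**Lemma 5.** $\mathbb E\big[\min\{\nu(F(G)),2\bar\nu\}^2\big]\le4.3\log c$.

*Proof.* Let $W$ be a large constant, and choose $X=X(\varepsilon)$ with $\int_{|x|>X}k\le\varepsilon$. For vertices $u,v$ of weight at most $W$ at a distance $x\in[1,X]$, set $g(u,v)=0.99\,cw_uw_vk(x)$. Set $g=0$ for all other pairs. We first show that
$$Q:=\frac1n\,\mathbb E\sum_{\{u,v\}\subseteq F(G)}g(u,v)\quad\text{satisfies}\quad\limsup_{n\to\infty}Q\le\frac{2.1\log c}{c}.\tag{3}$$
In the proof of (3), $\varepsilon$ is fixed and constants may depend on it.

Fix $L$, and let $J=[n-L,n)$ and $\delta=L/n$. Let $\hat G$ have the vertices of $G$, with edges drawn as if each position $x\in[0,n)$ were $(1-\delta)x$. Keeping each vertex of $\hat G$ with probability $1-\delta$ gives a graph distributed like $G-J$. Hence
$$\mathbb E\operatorname{is}(G)\le\mathbb E\operatorname{is}(G[J])+\mathbb E\operatorname{is}(\hat G).\tag{4}$$

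Starting from $G_0=G$, add each edge $uv$ at rate $\delta g(u,v)$, and let $G_t$ be the graph at time $t\in[0,1]$. Where $g>0$, inequality (1) gives $-x\,\partial_xp=(1+\varepsilon)p(1-p)\ge g/0.995$. By (P2), we thus have $p_n((1-\delta)x)\ge p_n(x)+\delta g$ for large $n$, omitting the weights from the notation. So a pair whose shorter arc avoids $0$ is at least as likely to be joined in $\hat G$ as in $G_1$. For the other pairs, the distance grows by at most $L$.

We can therefore couple the graphs so that the expected number of edges of $G_1$ that are missing in $\hat G$ is at most $O(\delta)$ plus the average, over both weights, of
$$\int_0^\infty x\,\big(p_n(x)-p_n(x+L)\big)\,dx=\int_0^\infty\min\{x,L\}\,p_n(x)\,dx.$$
Here $p_n(x)=0$ for $x>n/2$. By (P1) and dominated convergence, this average is at most $L\zeta(L)$, where $\zeta(L)\to0$ as $L\to\infty$. With (4) we obtain
$$\mathbb E[\operatorname{is}(G)-\operatorname{is}(G_1)]\le\mathbb E\operatorname{is}(G[J])+L\zeta(L)+O(\delta).$$
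The left side equals
$$L\int_0^1\frac1n\,\mathbb E\sum_{\{u,v\}\subseteq F(G_t)}g(u,v)\,dt.$$
In expectation, $O(n)$ pairs have $g>0$, and their edge probabilities are bounded away from $0$ and $1$. So the total variation distance between $G_t$ and $G$ is $O(\delta\sqrt n)$, which tends to $0$. Since $\frac1n\sum g(u,v)$ has a bounded second moment, the integrand differs from $Q$ by a term that vanishes as $n\to\infty$. Dividing by $L$ and applying Lemma 4 proves (3).

Now let $F_W$ be the set of frozen vertices of weight at most $W$. We average over rotations and use that $k-k*k$ has non-negative Fourier coefficients:
$$\mathbb E\,\nu(F_W)^2=\frac{c^2}{n}\,\mathbb E\!\!\sum_{u,v\in F_W}\!\!w_uw_v\,(k*k)(x_u-x_v)\le\frac{c^2}{n}\,\mathbb E\!\!\sum_{u,v\in F_W}\!\!w_uw_v\,k(x_u-x_v).$$
Pairs at a distance outside $[1,X]$, including those with $u=v$, contribute $O(\varepsilon)$. The others contribute $2cQ/0.99+o(1)\le4.25\log c+o(1)$. Finally, the function $\min\{\cdot,2\bar\nu\}^2$ is $4\bar\nu$-Lipschitz, and the expected $\nu$-mass of the vertices of weight above $W$ is arbitrarily small for large $W$. ∎

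### 3.2 Switches in Short Intervals

Let $S,S'$ be lists of vertices and let $u,v$ be vertices. We call $(S,S',u,v)$ a *crossing* if
$$u\in F(G-S)\setminus F(G-S')\qquad\text{and}\qquad v\in F(G-S')\setminus F(G-S).$$
We show that crossings are common, since otherwise a new vertex would be frozen more often than Lemma 5 allows. This requires one estimate on Poisson processes.

**Lemma 6.** *Let $N$ be a Poisson process on a finite set with finite intensity measure $\eta$. If $f\ge0$ satisfies $\iint\min\{f(u),f(v)\}\,d\eta\,d\eta\le7.3\log c$ and $c$ is large, then*
$$\mathbb E\Big(1-\sum_{v\in N}f(v)\Big)^+\ge c^{-0.96}.$$

*Proof.* By rearranging, we may assume that $\eta$ is the Lebesgue measure on $[0,\infty)$ and that $f$ is non-increasing. The assumption then reads $\int tf(t)\,dt\le3.65\log c$.

Let $M=3.8\log c$ and change the intensity to $\psi(t)=\min\{1,t/M\}$. Under the new law, $\sum_{v\in N}f(v)$ has mean at most $3.65/3.8$. By Markov's inequality it is at most $0.98$ with probability at least $0.019$. The log-likelihood ratio of the new law to the old one has mean $\int(\psi\log\psi+1-\psi)=M/4$ and variance $\int\psi\log^2\psi=M/4$. So it exceeds $M/4+10\sqrt M$ with probability at most $1/400$.

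Under the old law, the sum is therefore at most $0.98$ with probability at least $0.01\,e^{-M/4-10\sqrt M}$. Since $M/4=0.95\log c$, the claim follows. ∎

**Lemma 7.** *There is a constant $K$ such that the following holds. Let $S,S'$ be independent $K$-samples, and let*
$$\Gamma=\iint\Pr[(S,S',u,v)\text{ is a crossing}\mid G]\,\nu(du)\,\nu(dv).$$
*Then, with probability at least $0.26$, we have $|\nu|\le2\bar\nu$ and $\Gamma\ge(2\bar\nu)^{-2}$.*

*Proof.* Let $\mathcal R$ be the event that $\bar\nu/2\le|\nu|\le2\bar\nu$. It has probability $1-o(1)$. Define the *price* of a vertex as $f(v)=\Pr[v\in F(G-S)\mid G]$, and let
$$\Delta=\iint\min\{f(u),f(v)\}\,\nu(du)\,\nu(dv).$$

We first show that prices are nearly additive. Condition on a graph in $\mathcal R$. For a function $\psi$ with values in $[0,1]$ and signs $\chi(v)$, the Mecke formula and the Cauchy–Schwarz inequality give
$$K\!\int\chi(v)\,\mathbb E[\psi(S+v)-\psi(S)]\,\nu(dv)=\mathbb E\Big[\psi(S)\Big(\sum_{v\in S}\chi(v)-K\!\int\chi\,d\nu\Big)\Big]\le\sqrt{K|\nu|}.$$
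Thus, for $v$ drawn from $\nu/|\nu|$, the mean of $|\mathbb E_S\psi(S+v)-\mathbb E_S\psi(S)|$ is at most $(K|\nu|)^{-1/2}$.

Let $w\in[1,1.1]$, and let $N=(v_1,\dots,v_j)$ be an independent $w$-sample. Given $j$, its entries are independent with law $\nu/|\nu|$. We have
$$D:=\operatorname{is}(G-S)-\operatorname{is}(G-S-N)=\sum_{i=1}^j\mathbf 1\big[v_i\in F(G-S-\{v_1,\dots,v_{i-1}\})\big].$$
In the $i$th summand we drop $v_1,\dots,v_{i-1}$ one at a time, using the bound above. This shows that the mean absolute difference between $\mathbb E[D\mid G,N]$ and $\sum_if(v_i)$ is at most $\mathbb E\binom j2\,(K|\nu|)^{-1/2}$. We fix $K$ so that this is at most $1/c$. Since $D$ is a non-negative integer,
$$\Pr[D=0\mid G]\ge\mathbb E\Big[\Big(1-\sum_if(v_i)\Big)^+\Bigm|G\Big]-\frac1c.\tag{5}$$

Next we show that $\Delta$ is rarely small. Let $\mathcal S$ be the event that $\mathcal R$ holds and $\Delta\le6\log c$. On $\mathcal S$, Lemma 6 applies to $\eta=w\nu$, so the right side of (5) is at least $c^{-0.96}-c^{-1}$.

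Let $\theta(w)$ be the probability that a vertex of weight $w$ added to $G$ is frozen. This happens exactly if deleting its neighbors does not lower $\operatorname{is}(G)$. By Lemma 3(ii) and (iii), $\theta(w)=\Pr[D=0]+o(1)$ for $w\le1.1$. As $\mu_n([1,1.1])\ge0.09$, the Mecke formula yields
$$\mathbb E\,\nu(F(G))=c\int w\,\theta(w)\,\mu_n(dw)\ge0.09\,(c^{0.04}-1)\Pr[\mathcal S]-o(1).$$
The left side is at most $3\sqrt{\log c}$ by Lemmas 3(i) and 5. Hence $\Pr[\mathcal S]\le0.001$ once $c$ exceeds an absolute constant.

It remains to relate $\Delta$ to crossings. Any two events satisfy
$$\min\{\Pr[E],\Pr[E']\}\le\Pr[E\cap E']+\sqrt{\Pr[E\setminus E']\Pr[E'\setminus E]}.$$
We apply this to the events $u\in F(G-S)$ and $v\in F(G-S)$, given $G$. Integrating and using the Cauchy–Schwarz inequality gives
$$\Delta\le\mathbb E[\nu(F(G-S))^2\mid G]+|\nu|\sqrt\Gamma.$$
By Lemmas 3(iii) and 5 and Markov's inequality, with probability at least $1-4.3/5.9-o(1)>0.27$, the event $\mathcal R$ holds and the first term is at most $5.9\log c$. If in addition $\mathcal S$ fails, then $|\nu|\sqrt\Gamma\ge0.1\log c\ge1$. ∎

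A switch is *$b$-heavy* in an interval $I$ if each of its sides has at least $b|I|$ light vertices in $I$. Let $h_b(I)$ be the number of maximal switches of $G$ that are $b$-heavy in $I$. We call a family $\mathcal A$ of abstract graphs *$(L,a,b)$-rich* if
$$\mathbb E\big[h_b(I)\,\mathbf 1[G\in\mathcal A]\big]\ge a\qquad\text{for intervals $I$ of length $L$.}$$
By rotation invariance, the choice of $I$ does not matter. Since maximal switches are disjoint, richness implies $ab\le1$. The family is only needed for Theorem 2(b). For part (a), it consists of all graphs.

**Lemma 8.** *There is a constant $C$ such that the following holds. Let $\Pr[G\in\mathcal A]\ge3/4$, and let $\mathcal A'$ consist of the graphs obtained from members of $\mathcal A$ by adding at most $C$ vertices and $C$ edges. Then $\mathcal A'$ is $(L,b,b)$-rich for every $L\in[\ell,\ell^4]$ and $b=(\log L)^{-C}$.*

*Proof.* By Lemma 7, the expectation of $\Gamma$ on the event $\{G\in\mathcal A,\ |\nu|\le2\bar\nu\}$ is at least a positive constant. On this event the sizes of $S$ and $S'$ are Poisson with bounded mean, so sizes above a suitable constant $C_1$ contribute at most half of that constant. By the pigeonhole principle, we can fix sizes $|S|,|S'|\le C_1$ and a value $t=\operatorname{is}(G-S)-\operatorname{is}(G-S')$ with the following property. On the same event, the crossings with these parameters have expected measure $\Omega(1)$ under $\nu^{\otimes(|S|+|S'|+2)}$. Note that $|t|\le C_1$.

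Given such a crossing, we attach a gadget to $G$.

- Add a complete bipartite graph with parts $X$ and $Y$, where $|X|=2C_1+1$ and $|Y|=|X|+t$.
- Join each entry of $S$ to its own vertex of $X$, and each entry of $S'$ to its own vertex of $Y$. This leaves vertices $z_1\in X$ and $z_2\in Y$ without neighbors in $G$.
- Add two adjacent vertices $y,y'$, and join $y$ to $u$ and $y'$ to $v$.

Every independent set takes its new vertices from one of the four sets $X+y$, $X+y'$, $Y+y$, $Y+y'$. Each of these sets $U$ is independent, and its vertices have at most one neighbor in $G$. The best value using $U$ is therefore $|U|+\operatorname{is}(G-N(U))$, where $N(U)$ is the neighborhood of $U$ in $G$.

Let $i_0=|X|+\operatorname{is}(G-S)=|Y|+\operatorname{is}(G-S')$. By the definition of a crossing, the best value is $i_0+1$ for $X+y'$ and $Y+y$, and it is $i_0$ for the other two sets. An optimum using $X+y'$ must contain $y'$, and it contains $z_1$ by maximality. The case $Y+y$ is symmetric. Hence $\{z_1,y'\}$ and $\{z_2,y\}$ are the sides of a switch.

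We now count such configurations in $G$ itself. Let $I=[0,L]$ and $j=|X|+|Y|$. Consider tuples $(z_1,\dots,z_j,y,y')$ of light vertices with
$$x_{z_i}\in[2i,2i+1],\qquad x_y\in[L/2,L-2],\qquad x_{y'}-x_y\in[1,2].$$
If $G\in\mathcal A'$, let $\Xi$ be the number of tuples for which $z_1,y,y'$ lie in one switch with $y,y'$ on opposite sides. Otherwise, let $\Xi=0$.

To bound $\mathbb E\,\Xi$ with the Mecke formula, add $j+2$ light vertices at such positions. By (P1) and (P3), they induce the gadget with probability $\varepsilon^{O(1)}$. Their neighborhoods in $G$ are independent of this, and by Lemma 3(ii) we may replace them by independent samples at a cost of $o(1)$. If $|\nu|\le2\bar\nu$, a $w$-sample with $1\le w\le2$ is empty with probability at least $e^{-4\bar\nu}$, and it equals $\{v\}$ with probability at least $e^{-4\bar\nu}\nu(\{v\})$. So, with probability $\Omega(1)$, we have $G\in\mathcal A$ and the new vertices attach to a crossing as described. Since $\varepsilon\ge(\log L)^{-2}$, we get
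$$\mathbb E\,\Xi\ge L(\log L)^{-O(1)}.$$

Let $\Lambda=\log^2L$. Except with probability $e^{-\Omega(\Lambda)}$, every unit interval in $I$ contains at most $\Lambda$ vertices. The exceptional event is negligible because $\mathbb E\,\Xi^2\le L^{O(1)}$. Outside it, $\Xi\le\Lambda^{j+2}L$. If moreover $h_b(I)=0$, then $\Xi\le2\Lambda^{j+1}bL$, since each counted pair $y,y'$ has a vertex on each side of the maximal switch of $z_1$. For large $C$, comparing these bounds gives $\Pr[h_b(I)\ge1,\ G\in\mathcal A']\ge b$. ∎

### 3.3 Merging Switches

Switches in different places may depend on each other in ways that we cannot control. The next lemma shows that a few edges merge them regardless of this dependence.

**Lemma 9.** *Let $Z_1,Z_2,Z_3$ be switches of a graph, not necessarily distinct. Then one of the following holds, where each added edge may join any two distinct vertices from prescribed sides of the two switches involved.*

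1. *After adding three edges, between $Z_1$ and $Z_2$, between $Z_2$ and $Z_3$, and between $Z_3$ and $Z_1$, one switch contains all of $Z_1,Z_2,Z_3$.*
2. *After adding two edges, between $Z_1$ and $Z_2$ and between $Z_2$ and $Z_3$, one switch contains $Z_1$ and $Z_2$.*

*Proof.* Label the sides of each $Z_i$ by $0$ and $1$. Let $\Sigma\subseteq\{0,1\}^3$ be the set of patterns $s_1s_2s_3$ realized by maximum independent sets. Each coordinate takes both values. An edge between two sides forbids one combination of two coordinates. As long as some pattern survives, the new maximum independent sets are exactly the old ones with a surviving pattern.

Suppose that $\Sigma$ contains two complementary patterns. After relabeling, they are $000$ and $111$. Forbid the combination $10$ for each of $s_1s_2$, $s_2s_3$, and $s_3s_1$. Exactly $000$ and $111$ survive, which gives the first case.

Otherwise, consider the first two coordinates. Since neither is constant, they take two complementary values, say $10$ and $01$. As $\Sigma$ has no complementary patterns, all patterns with these prefixes have the same third coordinate, say $0$. The third coordinate is not constant, so $\Sigma$ contains $001$ or $111$. Relabeling both $Z_1$ and $Z_2$ if necessary, we may assume $001\in\Sigma$, and thus $110\notin\Sigma$. Hence
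$$\{100,010\}\subseteq\Sigma\subseteq\{100,010,000,001,111\}.$$
Forbid $s_1s_2=00$ and $s_2s_3=11$. Exactly $100$ and $010$ survive, which gives the second case. ∎

As there are many ways to add these edges, $G$ contains many long edges inside switches in expectation. Long edges are spread out, so they cannot all belong to switches that occupy few places. This yields the step from one scale to the next. In the following, $\lesssim$ and $\gtrsim$ hide factors $(\log L)^{O(1)}$ with absolute constants.

**Lemma 10.** *Let $L\ge\ell$ and $L'=L^{3.9}\le n$. Let $\mathcal A$ be $(L,a,b)$-rich with $b\le1$ and $a^3b^7\ge L^{-0.05}$. Let $\mathcal A'$ consist of the graphs obtained from members of $\mathcal A$ by adding at most three edges. Then $\mathcal A'$ is $(L',a',b')$-rich for some $a'$ and $b'\le b$ with*
$$a'b'^3\gtrsim a^3b^9\qquad\text{or}\qquad a'b'^2\gtrsim a^3b^6.$$

*Proof.* Since $ab\le1$, the assumptions imply $a,b\ge L^{-0.05}$. Place $m=\lfloor L'/L\rfloor$ disjoint *blocks* of length $L$ in an interval of length $L'$. We restrict all expectations to the event that each block has at most $2L$ light vertices. This event depends only on the vertex set and fails with probability $e^{-\Omega(L)}$.

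*Marked edges.* Let $\xi=\varepsilon^2L'^{-1-\varepsilon}/8$. By (P3), given the vertices, $G$ is the union of two independent graphs, one of which contains each pair of light vertices in the blocks independently with probability $\xi$. We call its edges *marked*. For every set $E'$ of such pairs and every $\psi\ge0$, we have, given the vertices,
$$\mathbb E\big[\mathbf 1[E'\text{ is marked}]\,\psi(G)\big]=\xi^{|E'|}\,\mathbb E\,\psi(G+E').\tag{6}$$

Let $H$ be the simple graph in which two distinct blocks are adjacent if a marked edge joins them. Its edges are independent, and each has probability at most $q=4L^2\xi$. Since $(\log L)^{-2}\le\varepsilon\le0.001$,
$$q\le L^{-1},\qquad mq\ge L^{0.99},\qquad mq^2\le L^{-0.9},\qquad m^2q^3\ge L^{0.08}.\tag{7}$$
Let $\Lambda=\log^2L$. Except with probability $e^{-\Omega(\Lambda)}$, the following holds.

- Any two blocks are joined by at most $\Lambda$ marked edges and have at most $\Lambda$ common neighbors in $H$.
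- All degrees in $H$ are at most $2mq$.
- Every set $U$ of blocks spans $\lesssim|U|^2q+|U|$ edges and $\lesssim|U|^3q^3+|U|$ triangles of $H$.

The first two claims follow from (7), binomial tail bounds, and a union bound. For the third, $U$ spans $e^2|U|^3q^3+\Lambda|U|$ edge-disjoint triangles with probability at most $e^{-\Lambda|U|}$. This allows a union bound over all $U$. Every triangle shares an edge with a member of a maximal edge-disjoint family, so the total number is at most $3\Lambda$ times larger. The bound for edges is obtained in the same way. All counts below are at most $L^{O(1)}$, so the exceptional event is negligible.

*Triples of switches.* A *unit* is a block together with a maximal switch that is $b$-heavy in it. Each block has at most $1/b$ units. By richness, the expected number of units on the event $G\in\mathcal A$ is at least $ma/2$. A collection of $x$ units contains at least $((x-2/b)^+)^3$ ordered triples in distinct blocks. By Jensen's inequality, the expected number of such triples on $G\in\mathcal A$ is at least $(ma/4)^3$. One of the two cases of Lemma 9 accounts for at least half of this expectation.

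For a maximal switch $Z$, let $\beta_Z$ be the fraction of blocks in which it is $b$-heavy. Then $\sum_Z\beta_Z\le1/b$.

*The first case.* Call three pairs of light vertices *good* for a graph if they join three distinct blocks in a triangle, the graph lies in $\mathcal A'$, and one of its switches is $b$-heavy in all three blocks. If $G\in\mathcal A$, each triple of units in the first case gives at least $(bL)^6$ sets $E'$ that are good for $G+E'$. Each set arises from at most six ordered triples, since its endpoints determine the units.

By (6), the expected number of marked sets that are good for $G$ is
$$\gtrsim\xi^3(bL)^6(ma)^3\gtrsim(mq)^3a^3b^6.$$
On the other hand, we apply the triangle bound to the set of blocks in which $Z$ is $b$-heavy, and sum over $Z$. This shows that the number of marked good sets is
$$\lesssim\mathbf 1[G\in\mathcal A']\,(mq)^3\sum_Z\beta_Z^3+m/b.$$
The last term is negligible, since $m^2q^3a^3b^7\ge L^{0.03}$. Therefore
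$$\mathbb E\Big[\mathbf 1[G\in\mathcal A']\sum_Z\beta_Z^3\Big]\gtrsim a^3b^6.\tag{8}$$

*The second case.* Now consider ordered pairs $(e,e')$ of pairs of light vertices that join three distinct blocks in a path. Call $(e,e')$ good for a graph if the graph lies in $\mathcal A'$ and one of its switches is $b$-heavy in both blocks of $e$. As before, the expected number of marked good pairs is $\gtrsim\xi^2(bL)^4(ma)^3\gtrsim m^3q^2a^3b^4$. By the bounds on edges and degrees, their number is
$$\lesssim mq\Big(\mathbf 1[G\in\mathcal A']\,m^2q\sum_Z\beta_Z^2+m/b\Big).$$
The last term is negligible, since $mqa^3b^5\ge L^{0.9}$. Therefore
$$\mathbb E\Big[\mathbf 1[G\in\mathcal A']\sum_Z\beta_Z^2\Big]\gtrsim a^3b^4.\tag{9}$$

*The new parameters.* The positive values of $\beta_Z$ fall into $O(\log L)$ dyadic ranges. Choose the range $[\beta,2\beta)$ that contributes most to (8) or (9). Let $a'$ be the expected number of maximal switches in this range on the event $G\in\mathcal A'$. Then $a'\beta^3\gtrsim a^3b^6$ or $a'\beta^2\gtrsim a^3b^4$. Each of these switches is $b'$-heavy in the whole interval for $b'=\beta b/2$, which yields the claim. ∎

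### 3.4 Switches in the Whole Graph

It remains to iterate Lemma 10. Either of its two cases can occur at each scale, so we use a potential that controls both.

*Proof of Theorem 2.* Let $\mathcal A$ be any family with $\Pr[G\in\mathcal A]\ge3/4$. Choose scales with $L_{j+1}=L_j^{3.9}$, $L_J=n$, and $L_0\in[\ell,\ell^4]$. Then $J=O(\log\log n)$. Let $\mathcal A_j$ consist of the graphs obtained from members of $\mathcal A$ by adding at most $C$ vertices and $C+3j$ edges.

We show by induction that $\mathcal A_j$ is $(L_j,a_j,b_j)$-rich for parameters such that $P_j=\log(1/(a_jb_j))\ge0$ and $Q_j=\log(1/b_j)\ge0$ satisfy
$$\Phi_j:=\max\big\{\sqrt{15}\,(P_j+Q_j),\ 3P_j+5Q_j\big\}\le0.05\,(\log L_j)^{0.999}.\tag{10}$$
Lemma 8 gives $\Phi_0=O(\log\log L_0)$. This proves (10) for $j=0$, because $L_0\ge\ell$ is large when $\varepsilon$ is small.

If (10) holds for some $j<J$, then $3P_j+4Q_j\le0.05\log L_j$, so Lemma 10 applies. We omit additive errors of $O(\log\log L_j)$ in the next two displays. In the first case of the lemma, $P_{j+1}+2Q_{j+1}\le3P_j+6Q_j$ up to such an error. Since $Q_{j+1}\ge Q_j$, we get
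$$P_{j+1}+Q_{j+1}\le3P_j+5Q_j\le\Phi_j,\qquad3P_{j+1}+5Q_{j+1}\le9P_j+17Q_j\le3.4\,\Phi_j.$$
In the second case,
$$P_{j+1}+Q_{j+1}\le3(P_j+Q_j)\le\Phi_j,\qquad3P_{j+1}+5Q_{j+1}\le15(P_j+Q_j)\le\sqrt{15}\,\Phi_j.$$
In both cases, $\Phi_{j+1}\le\sqrt{15}\,\Phi_j+O(\log\log L_j)$. As $\sqrt{15}<3.88<3.9^{0.999}$, this completes the induction.

For $j=J$, the interval is the whole circle. Unless $G$ has more than $2n$ vertices, which has probability $e^{-\Omega(n)}$, at most $1/b_J$ maximal switches are $b_J$-heavy. So, with probability at least $a_Jb_J/2\ge s(n)/n$, the graph $G$ lies in $\mathcal A_J$ and has a switch of size at least $b_Jn\ge s(n)$.

Taking all graphs as $\mathcal A$ proves (a). For (b), let $\mathcal A$ consist of the graphs in which no switch of size at least $s(n)$ can be obtained by adding at most $C$ vertices and $C+3J$ edges. No member of $\mathcal A_J$ has such a switch. Hence $\Pr[G\in\mathcal A]<3/4$. ∎

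We now apply the theorem to reduction rules. Call a vertex $v$ *$t$-reducible* if every minimum vertex cover differs in at most $t$ vertices from a minimum vertex cover containing $v$. A *$t$-kernel* is any graph obtained by repeatedly deleting vertices that are $t$-reducible or isolated in the current graph.

The dominance rule only deletes $2$-reducible vertices. The definition also covers crown reductions on at most $t$ vertices and the optimal solution of components with at most $t$ vertices. It places no restriction on the order of the deletions or on the time spent finding them.

**Corollary 11.** *In the setting of Theorem 2, with probability at least $s(n)/n$, every $s(n)$-kernel of $G$ has a connected component with at least $2s(n)$ vertices. Thus, however the kernel is chosen, its largest component has expected size $n^{1-o(1)}$.*

*Proof.* Let $\{A,B\}$ be a switch of size at least $s(n)$ in the current graph, and let $v$ be $s(n)$-reducible. Take a minimum vertex cover containing $A$. It differs in at most $s(n)$ vertices from a minimum vertex cover containing $v$. The latter also contains $A$, since changing sides takes $2s(n)$ changes. The same holds for $B$, and in particular $v\notin A\cup B$.

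After deleting $v$, the minimum vertex covers are the previous ones that contain $v$, with $v$ removed. So $\{A,B\}$ remains a switch. Deleting an isolated vertex does not affect it either. Finally, a switch lies in a single component, since different components are solved independently. ∎

The second consequence holds for all exact algorithms, whatever their running time.

**Corollary 12.** *In the setting of Theorem 2, let an algorithm choose any minimum vertex cover of $G$, and then delete a uniformly random vertex $v$. The expected Hamming distance from the chosen cover to the nearest minimum vertex cover of $G-v$ is $n^{1-o(1)}$.*

*Proof.* With probability $n^{-o(1)}$, the graph has at most $2n$ vertices and a switch $\{A,B\}$ of size at least $s(n)$. Say the chosen cover contains $A$. With probability at least $s(n)/(2n)$, we have $v\in B$. Then $v$ lies in some minimum vertex cover of $G$, so adding $v$ to any minimum vertex cover of $G-v$ gives one of $G$. That cover contains $B$ and therefore avoids $A$. ∎

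## 4 Discussion

The graphs in Theorem 2 have power-law degrees with any exponent $2\alpha+1\in(2,3)$, a constant clustering coefficient, and an underlying hyperbolic geometry. Still, a single choice can determine their optimal covers on almost linearly many vertices. These properties alone therefore do not guarantee that local exchanges break an instance into small pieces. The amount of noise matters, in line with the experiments in [5].

The result has several limitations.

- We prove the existence of a large switch in $G$ itself with probability $n^{-o(1)}$. This excludes guarantees that fail with probability $O(1/n)$, which is the standard used in [6], as well as guarantees in expectation. We conjecture that switches of linear size occur with constant probability.
- The temperature $T_0$ given by the proof is very close to $1$, so the clustering coefficient is a small constant. It would be interesting to know whether every $T>1/2$ works for large average degree.
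- Corollary 11 concerns rules that delete vertices, and it does not cover contractions such as degree-2 folding. It also bounds the size of a component and not its treewidth. In particular, whether VertexCover can be solved in polynomial time on these graphs remains open.

**Approximation.** The obstacle is specific to exact solutions. By (P1), for every $T<1$ and $\delta>0$, cutting the circle into intervals of a sufficiently large constant length cuts at most $\delta n$ edges in expectation. Given the coordinates, one can solve each interval by brute force and cover the cut edges separately. This takes expected linear time and has an expected additive error of at most $\delta n$.
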